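\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Smult}{S_{\mathrm{mult}}}
\newcommand{\Sadd}{S_{\mathrm{add}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\title[Manifolds that parametrize elliptic surfaces]{The fundamental
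  group of manifolds that parametrize elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  L\"u, Sun and Zuo have proposed that moduli spaces of polarized
  manifolds are hyperbolic in a topological sense, and have proved a
  weak form of this for surfaces of Kodaira dimension one without
  multiple fibers. We treat surfaces with multiple fibers, which can
  move without changing the Hodge structure. Given a non-isotrivial
  smooth family of minimal surfaces of Kodaira dimension one that are
  not Dolgachev surfaces, we show that the fundamental group of the
  base contains a non-abelian free group. For Dolgachev surfaces, we
  obtain the same conclusion under either of two additional
  assumptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Let $U$ be a quasi-projective manifold that carries a non-isotrivial
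smooth family of minimal models. Manifolds of this kind are known to
be hyperbolic in several ways. For families of elliptic surfaces over
curves this is due to Oguiso and Viehweg, \cite{OV01}; we refer to
\cite{VZ02, Den22} for the general case. Such results say nothing
about the fundamental group once $\dim U \geq 2$, because hyperbolic
manifolds can be simply connected. Under the name of \emph{topological
  hyperbolicity}, L\"u, Sun and Zuo proposed in \cite{LSZ} that the
fundamental groups of moduli spaces should nevertheless be large. We
consider their problem in the following form: does $\pi_1(U)$ always
have exponential growth?

The answer is positive if the period map of the family is not
constant. The question is therefore about varieties for which Torelli
theorems fail, and surfaces of Kodaira dimension one are the first
examples. L\"u, Sun and Zuo established a weak form of topological
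hyperbolicity for these surfaces, assuming that there are no multiple
fibers. The assumption excludes a main source of difficulty. A
logarithmic transformation does not change the rational Hodge
structure, and moving its center produces families of simply connected
surfaces with constant periods, cf.~\cite{Cha80}.

Here we allow multiple fibers. The main observation is that a fiber of
multiplicity $m$ can cross a singular fiber in a smooth family only
with an order of contact that is divisible by $m$. If the periods are
constant, the position of a multiple fiber therefore defines a
morphism from $U$ to a hyperbolic orbifold curve. This morphism takes
the place of the period map.

\subsection{Main results}

Recall that a \emph{Dolgachev surface} is a minimal elliptic surface
over $\bP^1$ with $\chi(\sO)=1$ and with exactly two multiple fibers,
whose multiplicities are coprime. These surfaces are simply connected
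and have $p_g=0$.

\begin{thm}\label{thm:main}
  Let $f : X \to U$ be a smooth projective family of minimal surfaces
  of Kodaira dimension one over a quasi-projective manifold $U$.
  Assume that $f$ is not isotrivial, and that one of the following
  holds.
  \begin{enumerate}
  \item\label{main:1} The surfaces $X_u$ are not Dolgachev surfaces.
  \item\label{main:2} The $X_u$ are Dolgachev surfaces, and the
    general one has a fiber of multiplicity at least $6$ whose
    reduction is smooth.
  \item\label{main:3} The $X_u$ are Dolgachev surfaces, and none of
    them has a reducible fiber.
  \end{enumerate}
  Then $\pi_1(U)$ has a finite-dimensional complex representation
  whose image is not virtually solvable. In particular, $\pi_1(U)$
  contains a non-abelian free group and has exponential growth.
\end{thm}

\begin{rem}\label{rem:limits}
  Theorem~\ref{thm:main} answers the question for all surfaces of
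  Kodaira dimension one that have $p_g>0$ or are not simply connected.
  It falls short of a complete answer for Dolgachev surfaces, see
  Remark~\ref{rem:open}. We also make no claim about the stronger
  question whether the \emph{image} of $\pi_1(U)$ in the fundamental
  group of the moduli stack has exponential growth.
\end{rem}

The complement of a normal crossing divisor in $\bP^N$, $N\geq 2$, has
abelian fundamental group by \cite{Del81} and the Lefschetz theorem.
Families over such complements were studied in \cite{VZ02}. The
following is immediate.

\begin{cor}
  Let $f: X \to U$ be a smooth projective family of minimal surfaces
  of Kodaira dimension one that are not Dolgachev surfaces. If $U$ is
  a quasi-projective manifold with amenable fundamental group, then
  $f$ is isotrivial. This applies to the complement of any normal
  crossing divisor in $\bP^N$, $N \geq 2$. \qed
\end{cor}

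\subsection{Conventions and notation}

All varieties are defined over $\bC$. Manifolds and fibers of families
are connected. The fiber of a $U$-scheme $Y$ over a point $u$ is
denoted by $Y_u$.

We call a family \emph{isotrivial} if its fibers fall into countably
many isomorphism classes. A surface carries only countably many
polarizations up to numerical equivalence, so this means that the map
to the moduli space of numerically polarized surfaces is constant.

The phrase ``after an \'etale cover'' means that $U$ is replaced by a
connected finite \'etale cover, and all families by their pull-backs.

\subsection{Outline of proof, outline of paper}

We assume that all linear quotients of $\pi_1(U)$ are virtually
solvable, and prove that $f$ is isotrivial. Section~\ref{sec:small}
shows that period maps on $U$ are then constant, and so are morphisms
from $U$ to hyperbolic orbifold curves.

Section~\ref{sec:mult} describes the collision of a multiple fiber
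with a singular fiber. The outcome, Proposition~\ref{prop:pin}, is
that the multiple fibers cannot move if the singular fibers are fixed
and sufficiently numerous. In Section~\ref{sec:periods} we extend
$2$-forms from the surfaces $X_u$ to the total space, and use them to
lift vector fields from $U$. If $\chi(\sO_{X_u}) \geq 2$, this
controls the singular fibers.

The second part of the paper combines these results. Surfaces with
$\chi(\sO_{X_u})=1$ are reduced to the preceding case by \'etale
covers whenever possible. Dolgachev surfaces have no such covers. For
them we use a morphism to the modular curve $X_1(m)$ that omits
several cusps, or an auxiliary family of curves of genus four.

\part{TECHNIQUES}

\section{Manifolds with small fundamental group}
\label{sec:small}

The statements of this section are standard. We include proofs for the
reader's convenience.

\begin{defn}
  A quasi-projective manifold $U$ is called \emph{small} if every
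  finite-dimensional complex representation of $\pi_1(U)$ has
  virtually solvable image.
\end{defn}

\begin{lem}\label{lem:perm}
  If $U$ is small, then so is any connected finite \'etale cover of
  $U$, and so is the total space of any principal $\bG_m$-bundle over
  $U$.
\end{lem}
\begin{proof}
  A representation of a subgroup of finite index is contained in the
  restriction of the induced representation. This gives the first
  claim. The fundamental group of a $\bG_m$-bundle is a central
  extension of $\pi_1(U)$. Let $\rho$ be a representation of this
  extension, and $G$ the Zariski closure of its image. The quotient of
  $G$ by its center is linear, and the induced homomorphism to this
  quotient factors through $\pi_1(U)$. The image of $\rho$ is thus a
  central extension of a virtually solvable group, hence virtually
  solvable.
\end{proof}

\begin{lem}\label{lem:vhs}
  Let $U$ be small and $h: Y \to U$ a smooth projective family. After
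  an \'etale cover, the polarized variations of Hodge structure
  defined by the cohomology of the fibers are constant, and every
  holomorphic form on a fiber $Y_u$ is the restriction of a
  holomorphic form on $Y$.
\end{lem}
\begin{proof}
  The identity component of the Zariski closure of the monodromy group
  of $R^ih_*\bQ$ is semisimple, \cite[4.2.9]{Del71}. It is also
  solvable, hence trivial. After an \'etale cover, the monodromy is
  therefore trivial. If $\overline Y$ is a smooth projective
  compactification of $Y$, then $H^i(\overline Y,\bQ) \to
  H^i(Y_u,\bQ)$ is a surjective morphism of Hodge structures,
  \cite[4.1.1]{Del71}, whose kernel does not depend on $u$. Both
  claims follow.
\end{proof}

\begin{lem}\label{lem:orbi}
  Let $U$ be small, $C$ a smooth projective curve of genus $g$, and $S
  \subset C$ a finite set. For $b\in S$, let $m_b \in \{2,3,\dots,
  \infty\}$ be numbers such that
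  $$
  2g-2 + \sum_{b \in S} \Bigl(1-\frac 1{m_b}\Bigr) > 0.
  $$
  Then there is no non-constant morphism $p: U \to C$ that omits the
  points with $m_b=\infty$ and for which the divisor $p^*(b)$ is
  divisible by $m_b$ at all other points of $S$.
\end{lem}
\begin{proof}
  Assume that $p$ exists, and let $C^\circ \subset C$ be the
  complement of the points with $m_b=\infty$. The data define a
  finitely generated Fuchsian group. A torsion-free normal subgroup of
  finite index yields a finite Galois cover $C' \to C^\circ$ by a
  hyperbolic curve, with ramification index $m_b$ over $b$ and no
  other ramification. Let $U'$ be a component of the normalization of
  $U \times_{C^\circ} C'$. Locally, it is obtained by extracting an
  $m_b$-th root of a function that is already an $m_b$-th power. So
  $U' \to U$ is finite and \'etale, and $U'$ is small.

  Since $U' \to C'$ is dominant, the image of $\pi_1(U')$ has finite
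  index in $\pi_1(C')$. But $\pi_1(C')$ is a linear group that is not
  virtually solvable, a contradiction.
\end{proof}

\begin{cor}\label{cor:curves}
  Let $U$ be small and $B \to U$ a smooth projective family of curves
  of genus $g$, with $n \geq 0$ disjoint sections. Assume that $g \geq
  1$ or $n \geq 3$. After an \'etale cover, there exists a
  $U$-isomorphism $B \simeq B_0 \times U$ under which all sections
  become constant.
\end{cor}
\begin{proof}
  If $g \geq 2$, all fibers are isomorphic to one curve $B_0$, by
  Lemma~\ref{lem:vhs} and Torelli's theorem. The scheme $\Isom_U(B,
  B_0\times U)$ is then finite and \'etale over $U$, and trivializes
  the family. The sections are constant by Lemma~\ref{lem:orbi}.

  If $g=1$, let $L$ be a relatively ample line bundle, of degree $d$
  on the fibers. The points $x \in B_u$ with $\sO(dx) \simeq L|_{B_u}$
  form a finite \'etale cover of $U$. We may thus assume that $n \geq
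  1$. With the first section as the origin, the argument above
  trivializes the family. The other sections map to $B_0 \setminus
  \{0\}$, and are constant by Lemma~\ref{lem:orbi}.

  If $g=0$, three of the sections give a trivialization. The others
  map to $\bP^1 \setminus \{0,1,\infty\}$, and are again constant.
\end{proof}

\section{Multiple fibers in families}
\label{sec:mult}

\subsection{Notation and standard facts about elliptic surfaces}

We call a fiber of a relatively minimal elliptic fibration
\emph{degenerate} if its reduction is not smooth. A degenerate fiber
is \emph{multiplicative} if its Kodaira type is ${}_mI_n$ with $m,n
\geq 1$, and \emph{additive} otherwise.

\begin{fact}[\protect{\cite[III.8, V.7--V.12]{BHPV}}]\label{fact:ell}
  Let $Y$ be a minimal projective surface of Kodaira dimension one,
  and $\pi: Y \to C$ its elliptic fibration. Let $g$ be the genus of
  $C$ and $\chi := \chi(\sO_Y)$, and let $m_iF_i = \pi^*(p_i)$ be the
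  multiple fibers.
  \begin{enumerate}
  \item\label{ell:can} There is a divisor $\lambda$ of degree $\chi$
    on $C$ such that $K_Y \sim \pi^*(K_C+\lambda) + \sum (m_i-1)F_i$.
    The $\bQ$-divisor $D := K_C+\lambda+\sum (1-1/m_i)p_i$ has positive
    degree, and $H^0(Y, rK_Y) = H^0(C, \lfloor rD \rfloor)$ for $r \geq
    0$.
  \item\label{ell:mult} Each $F_i$ has type $I_n$ for some $n \geq 0$.
    The line bundle $\sO_{F_i}(F_i)$ has order exactly $m_i$. The
    $j$-function has a pole at $p_i$ if and only if $n \geq 1$.
  \item\label{ell:euler} The Euler numbers of the degenerate fibers
    are positive and add up to $12\chi$. A degenerate fiber with Euler
    number $e$ has $e$ components if it is multiplicative, and $e-1$
    components if it is additive. If $j$ has no pole at its base
    point, then $e \leq 10$.
  \item\label{ell:h11} If $\chi>0$, then $h^{1,1}(Y) = 10\chi+2g$.
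    \qed
  \end{enumerate}
\end{fact}

\begin{cor}\label{cor:many}
  In the setting of Fact~\ref{fact:ell}, assume that $\chi \geq 2$.
  Let $s$ and $a$ be the numbers of multiplicative and additive
  fibers. Then $2g-2+s/2+a>0$.
\end{cor}
\begin{proof}
  An ample class and the components of the fibers span a subspace of
  $H^{1,1}(Y)$ of dimension $2+12\chi-s-2a$. Hence $s+2a \geq
  2\chi+2-2g$, and $2g-2+s/2+a \geq \chi+g-1>0$.
\end{proof}

\subsection{The relative elliptic fibration}

In the remainder of this section and in Section~\ref{sec:periods},
$f:X \to U$ is a smooth projective family of minimal surfaces of
Kodaira dimension one over a quasi-projective manifold. The following
is well known, cf.~\cite[Ch.~I, \S 7]{FM94}.

\begin{lem}\label{lem:rel}
  The morphism $f$ factors as $X \xrightarrow{\pi} B \to U$, where $B
  \to U$ is a smooth projective family of curves and $\pi_u : X_u \to
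  B_u$ is the elliptic fibration for every $u$. After an \'etale
  cover, there exist disjoint sections $p_1, \dots, p_k : U \to B$ and
  numbers $m_i \geq 2$ such that the multiple fibers of $\pi_u$ are
  exactly those over the points $p_i(u)$, with multiplicities $m_i$.
\end{lem}
\begin{proof}
  By invariance of plurigenera for surfaces, \cite{Iit70}, the algebra
  $\mathcal R := \bigoplus_r f_*\omega_{X/U}^{\otimes r}$ is flat and
  commutes with base change. It follows that $\omega_{X/U}$ is
  relatively semi-ample, so $\mathcal R$ is finitely generated. Then
  $B := \Proj \mathcal R$ is flat over $U$ with smooth fibers, which
  gives the first claim.

  Let $W$ be the complement of the zero section in $\Spec \mathcal R$.
  By Fact~\ref{fact:ell}(\ref{ell:can}),
  $$
  W_u = \Spec_{B_u} \bigoplus_{r \in \bZ} \sO(\lfloor rD \rfloor).
  $$
  This is a smooth surface. The stabilizers of its $\bG_m$-action are
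  $\mu_m$ over the base point of a fiber of multiplicity $m$, and are
  trivial elsewhere. Thus $W$ is smooth over $U$, and so is the fixed
  locus $W^{\mu_m}$ for each $m \geq 2$. This locus is empty or of pure
  relative dimension one. In particular, $W^{\mu_{ml}}$ is a union of
  components of $W^{\mu_m}$, so the stabilizer is constant along each
  component of $W^{\mu_m}$. The quotients of these components by
  $\bG_m$ are closed subvarieties of $B$ that are finite and \'etale
  over $U$, and any two of them are equal or disjoint.
\end{proof}

\begin{notation}\label{not:rel}
  We assume from now on that the sections $p_i$ exist, and set $P :=
  \bigcup p_i(U)$. Write $g$ for the genus of $B_u$ and $\chi :=
  \chi(\sO_{X_u})$. The morphism $\pi$ is flat, and $\pi^*p_i(U) =
  m_iF_i$ for a reduced divisor $F_i \subset X$ whose restriction
  $F_{i,u}$ to $X_u$ is the reduced multiple fiber. The $j$-invariant
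  of the fibers of $\pi$ is a rational function on $B$, regular at the
  general point of every curve $B_u$.
\end{notation}

\subsection{Collisions between multiple and degenerate fibers}

\begin{prop}\label{prop:cross}
  Let $u_0 \in U$, and let $n \geq 0$ be the number of nodes of
  $F_{i,u_0}$. Let $t$ be an analytic fiber coordinate on $B$ near
  $p_i(u_0)$, and write $p(u) := t(p_i(u))$. Then there exist
  holomorphic functions $\sigma_1, \dots, \sigma_n$ near $u_0$,
  vanishing at $u_0$, such that the following holds for all points
  $(t,u)$ near $p_i(u_0)$. The fiber of $\pi$ over $(t,u)$ is
  degenerate if and only if
  $$
  t = p(u) + \sigma_\nu(u)^{m_i} \quad \text{for some } \nu,
  $$
  and in that case it is multiplicative.
\end{prop}
\begin{proof}
  Near any point $x_0$ of $F_{i,u_0}$ we can choose a local equation
  $h$ for $F_i$ such that $t-p(u) = h^{m_i}$. If $x_0$ is a smooth
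  point of $F_{i,u_0}$, then $h|_{X_u}$ has no critical points near
  $x_0$. If $x_0$ is the $\nu$-th node, the Morse lemma with parameters
  gives fiber coordinates $x,y$ such that
  $$
  h = xy + \sigma_\nu(u), \quad\text{where } \sigma_\nu(u_0)=0.
  $$
  Near $x_0$, the reduced fiber over $(t,u)$ is the disjoint union of
  the level sets $\{h=c\} \subset X_u$ with $c^{m_i} = t-p(u)$. Such a
  level set is singular only in the second case, and then exactly if
  $c=\sigma_\nu(u)$. Finitely many of these charts cover all fibers
  near $F_{i,u_0}$, and the first claim follows.

  If $t \neq p(u)$, the fiber is reduced and has only nodes, so it is
  not additive. If $t=p(u)$, use Fact~\ref{fact:ell}(\ref{ell:mult}).
\end{proof}

\begin{prop}\label{prop:pin}
  Assume that $U$ is small and that $B = B_0\times U$. Assume further
  that there are finite sets $\Smult, \Sadd \subset B_0$ such that the
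  following holds.
  \begin{enumerate}
  \item\label{pin:1} For general $u$, the multiplicative and the
    additive fibers of $\pi_u$ are exactly those over $\Smult$ and over
    $\Sadd$, respectively.
  \item\label{pin:2} One has $2g-2+\frac12\#\Smult + \#\Sadd > 0$.
  \end{enumerate}
  Then the sections $p_i$, viewed as morphisms $U \to B_0$, are
  constant.
\end{prop}
\begin{proof}
  Assume that $p_i$ is not constant. Let $u_0$ be a point such that $b
  := p_i(u_0)$ lies in $\Smult \cup \Sadd$, and let $t$ be a coordinate
  on $B_0$ centered at $b$. For general $u$ near $u_0$, the fiber over
  $(b,u)$ is degenerate. Proposition~\ref{prop:cross} shows that it is
  multiplicative, so $b \in \Smult$. It also shows that the product
  $\prod_\nu (p+\sigma_\nu^{m_i})$ vanishes identically. Then so does
  one of its factors, and $p=-\sigma_\nu^{m_i}$ near $u_0$.

  Consequently, $p_i$ omits $\Sadd$, and $p_i^*(b)$ is divisible by
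  $m_i$ for all $b \in \Smult$. Since $1-1/m_i \geq 1/2$, this
  contradicts Lemma~\ref{lem:orbi}.
\end{proof}

\subsection{Two criteria for isotriviality}

\begin{lem}\label{lem:count}
  Assume that $B = B_0 \times U$, that $j$ is the pull-back of a
  rational function on $B_0$, and that $\pi$ is smooth over $C \times
  U$ for a non-empty Zariski open set $C \subset B_0$. Then $f$ is
  isotrivial.
\end{lem}
\begin{proof}
  The Jacobians $J_u$ of the fibrations $\pi_u^{-1}(C) \to C$ are
  elliptic schemes over $C$ with the same $j$-function. Any two of
  them differ by a twist with a class in the finite group
  $H^1_{\text{\'et}}(C,\mu_r)$, where $r \in \{2,4,6\}$ depends only on
  $j$. So there are finitely many possibilities for $J_u$.

  The surface $\pi_u^{-1}(C)$ is a torsor under $J_u$. It has a
  multisection, so its class in $H^1_{\text{\'et}}(C,J_u)$ is torsion.
  For every $N$, the $N$-torsion of this group is a quotient of the
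  finite group $H^1_{\text{\'et}}(C,J_u[N])$. There are thus countably
  many possibilities for the torsor, and the torsor determines the
  minimal surface $X_u$.
\end{proof}

\begin{lem}\label{lem:descend}
  Let $X' \to U$ be an isotrivial family of minimal surfaces of
  Kodaira dimension one with $\chi(\sO_{X'_u})>0$. If every $X_u$ is
  the quotient of $X'_u$ by a finite group, then $f$ is isotrivial.
\end{lem}
\begin{proof}
  Since $X'_u$ is not ruled, $\Aut^0(X'_u)$ is an abelian variety, and
  acts with finite stabilizers. The Euler number of $X'_u$ is not zero,
  so $\Aut^0(X'_u)$ is trivial. The group $\Aut(X'_u)$ is therefore
  countable, and has countably many finite subgroups.
\end{proof}

\section{Families with constant periods}
\label{sec:periods}

We use the classical device of lifting vector fields by means of a
$2$-form on the total space. In the absence of multiple fibers, the
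second statement below is closely related to the infinitesimal Torelli
theorems of \cite{Sai83, Klo22}. What matters here is that the induced
connection on $B$ has no poles along $P$.

\begin{prop}\label{prop:periods}
  Assume that $\chi \geq 2$, and that every holomorphic $2$-form on a
  fiber $X_u$ is the restriction of a holomorphic $2$-form on $X$.
  \begin{enumerate}
  \item\label{per:1} Over a suitable analytic neighborhood of any
    point $b \in B_u \setminus P$, the morphism $\pi$ is isomorphic
    over $U$ to the product of $\pi_u$ with the identity of $U$.
  \item\label{per:2} Assume in addition that $j$ is not constant on
    the general curve $B_u$. After an \'etale cover, there is then an
    isomorphism $B \simeq B_0 \times U$ such that $j$ is the pull-back
    of a function $j_0$ on $B_0$, and such that for every $b \in B_0$
    the Kodaira type of the fiber over $(b,u)$ is the same for all $u$
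    with $(b,u) \notin P$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $b \in B_u$ be any point, possibly in $P$. The divisor
  $K_{B_u}+\lambda$ has degree at least $2g$, and is therefore
  basepoint-free. Choose a section that does not vanish at $b$. By
  Fact~\ref{fact:ell}(\ref{ell:can}) it defines a $2$-form on $X_u$,
  which we extend to a form $\omega$ on $X$. Write $\omega_{\rm rel}$
  for the induced section of $\omega_{X/U}$.

  Let $v$ be a vector field on $U$ near $u$. Away from the zeros of
  $\omega_{\rm rel}$, there is a unique lift $\tilde v$ of $v$ to $X$
  for which the contraction $\omega(\tilde v, \cdot)$ vanishes on the
  fibers of $f$. The lift is meromorphic, with poles bounded by the
  divisor of $\omega_{\rm rel}$.

  If $b \notin P$, then $\omega_{\rm rel}$ has no zeros near
  $\pi^{-1}(b)$, so $\tilde v$ is holomorphic there. Since $\pi_*\sO_X =
  \sO_B$, it descends to a vector field $\bar v$ near $b$ that lifts
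  $v$. Apply this to the coordinate vector fields of a chart of $U$.
  Because $\pi^{-1}(b)$ is compact, we can compose the flows of their
  lifts, and obtain~(\ref{per:1}). The flows map fibers of $\pi$
  isomorphically onto fibers, so
  \begin{equation}\label{eq:vj}
    \bar v(j)=0.
  \end{equation}

  Now let $b=p_i(u)$. Every $2$-form on every fiber of $f$ vanishes to
  order at least $m_i-1$ along $F_i$. By the choice of $\omega$, the
  divisor of $\omega_{\rm rel}$ thus equals $(m_i-1)F_i$ near
  $\pi^{-1}(b)$. As in the proof of Proposition~\ref{prop:cross},
  write $t-p=h^{m_i}$ locally. Then $h^{m_i-1}\tilde v$ is holomorphic,
  and so is
  $$
  \tilde v(t-p) = m_i \cdot h^{m_i-1}\tilde v(h).
  $$
  Hence $\tilde v$ again descends to a holomorphic lift $\bar v$ near
  $b$. It satisfies~\eqref{eq:vj} by continuity.

  Under the assumption of~(\ref{per:2}), Equation~\eqref{eq:vj}
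  determines $\bar v$ on a dense open set. The local lifts therefore
  glue to a holomorphic connection on all of $B \to U$. It is
  integrable, because its horizontal spaces are generically the
  tangent spaces of the level sets of $j$. Since $B \to U$ is proper,
  $B$ is a flat bundle. Its monodromy acts on a general fiber $B_0$
  and preserves the non-constant function $j_0 := j|_{B_0}$, so it is
  finite.

  After an \'etale cover, parallel transport thus gives a holomorphic
  map $\Phi: B \to B_0$ that is an isomorphism on every fiber and
  satisfies $j=j_0\circ\Phi$. The graph of $\Phi$ is an irreducible
  component of the algebraic hypersurface $\{j=j_0\} \subset B\times
  B_0$, so $\Phi$ is a morphism. The local trivializations constructed
  for~(\ref{per:1}) are compatible with $\Phi$. The Kodaira type is
  hence locally constant on $(\{b\}\times U) \setminus P$, and this set
  is connected or empty.
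\end{proof}

\part{PROOF OF THEOREM~\ref*{thm:main}}

\section{Setup and notation}

By the Tits alternative, \cite{Tit72}, a complex linear group that is
not virtually solvable contains a non-abelian free group. A free
subgroup of a quotient of $\pi_1(U)$ lifts to $\pi_1(U)$. The last
sentence of Theorem~\ref{thm:main} therefore follows from the one
before it.

For the remainder of the paper we assume that $U$ is small, and show
that $f$ is isotrivial. By Lemma~\ref{lem:perm}, we are free to pass
to \'etale covers and to $\bG_m$-bundles over $U$. We use
Notation~\ref{not:rel} throughout. The numbers $g$, $\chi$, $k$ and
$m_i$ do not depend on $u$, so either all of the $X_u$ are Dolgachev
surfaces or none is. By Lemma~\ref{lem:vhs}, we may assume that all
$2$-forms on fibers of $f$ extend to $X$.

\section{Proof in case \texorpdfstring{$\chi \neq 1$}{chi is not one}}
\label{sec:chi2}

\subsection{The case where \texorpdfstring{$j$}{j} is constant on the
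  curves \texorpdfstring{$B_u$}{Bu}}

Assume that $j$ is constant on the general curve $B_u$, and hence on
all of them. This holds automatically if $\chi=0$, because there are
then no degenerate fibers and $j|_{B_u}$ has no poles.

Let $S \subset B$ be the set of points with degenerate fiber. By
Fact~\ref{fact:ell}(\ref{ell:mult}), all curves $F_{i,u}$ are smooth.
Proposition~\ref{prop:cross} then shows that $S$ avoids a neighborhood
of $P$. If $\chi=0$, then $S$ is empty. If $\chi \geq 2$, then $S$ is
finite and \'etale over $U$ by
Proposition~\ref{prop:periods}(\ref{per:1}). After an \'etale cover,
$S \cup P$ is thus a union of disjoint sections.

If $g=0$, there are at least three of these sections. For $\chi=0$
this follows from $\deg D>0$. For $\chi \geq 2$ it holds because the
Euler numbers of the degenerate fibers are at most $10$ and add up to
at least $24$. By Corollary~\ref{cor:curves}, we may therefore assume
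that $B = B_0\times U$ and that $\pi$ is smooth over $C \times U$, for
a non-empty open set $C \subset B_0$.

For $c \in C$, the restriction of $\pi$ to $\{c\} \times U$ is a smooth
family of curves of genus one. Corollary~\ref{cor:curves} shows that
its $j$-invariant is constant. So $j$ is constant on $B$, and $f$ is
isotrivial by Lemma~\ref{lem:count}.

\subsection{The case where \texorpdfstring{$j$}{j} is not constant on
  the curves \texorpdfstring{$B_u$}{Bu}}

Here $\chi \geq 2$, and we may assume that $B = B_0\times U$ as in
Proposition~\ref{prop:periods}(\ref{per:2}). Let $\Smult$ and $\Sadd$
be the sets of points $b \in B_0$ for which the fiber over the general
point of $\{b\}\times U$ is multiplicative or additive, respectively.
Fix any $u \in U$. Over each point of these sets, $\pi_u$ has a
degenerate or a multiple fiber, so the sets are finite.

We check Condition~(\ref{pin:1}) of Proposition~\ref{prop:pin}. It
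suffices to see that for general $u$ there are no degenerate fibers
over other points. For points outside $P$, this follows from the
constancy of the Kodaira type. For a constant section $p_i$ it holds
by definition. If $p_i$ is not constant, then $p_i(u)$ is not a pole of
$j_0$ for general $u$, and $F_{i,u}$ is smooth by
Fact~\ref{fact:ell}(\ref{ell:mult}).

Condition~(\ref{pin:2}) is Corollary~\ref{cor:many}. All sections $p_i$
are therefore constant. Let $C \subset B_0$ be the complement of their
values and of $\Smult \cup \Sadd$. Then $\pi$ is smooth over $C \times
U$, and $f$ is isotrivial by Lemma~\ref{lem:count}. \qed

\section{Proof in case \texorpdfstring{$\chi=1$}{chi is one}, for
  surfaces that are not Dolgachev}

We claim that we may assume the following. The family $B$ is a product
$B_0 \times U$, and there exists a connected Galois cover $B'_0 \to
B_0$ of degree $d \geq 2$ that branches only over the values of
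constant sections $p_i$, with ramification index dividing $m_i$.

If $g \geq 1$, apply Corollary~\ref{cor:curves} and take an \'etale
double cover. If $g=0$, the inequality $\deg D>0$ forces $k \geq 2$.
For $k \geq 3$, Corollary~\ref{cor:curves} makes the sections constant.
An orbifold sphere with at least three cone points is a finite
quotient of a compact Riemann surface, and this gives the cover. For
$k=2$, replace $U$ by the $\bG_m$-bundle of coordinates $t$ on the
curves $B_u$ with $t(p_1(u))=0$ and $t(p_2(u))=\infty$. Since the
surfaces are not Dolgachev, $d := \gcd(m_1,m_2) \geq 2$, and we take a
$d$-th root of $t$. This proves the claim.

Let $X'$ be the normalization of $X \times_{B_0} B'_0$. Because
$\pi^*p_i(U) = m_iF_i$, the morphism $X' \to X$ is \'etale. The fibers
of $\pi$ are connected, and so are the surfaces $X'_u$. Thus $X' \to U$
is a smooth projective family of minimal surfaces of Kodaira dimension
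one with $\chi(\sO_{X'_u})=d \geq 2$. It is isotrivial by
Section~\ref{sec:chi2}, and $f$ is isotrivial by
Lemma~\ref{lem:descend}. This finishes the proof of
Theorem~\ref{thm:main} in case~(\ref{main:1}). \qed

\section{Proof for Dolgachev surfaces}

\subsection{Surfaces with a fiber of large multiplicity}

Assume that $m := m_1 \geq 6$ and that $F_{1,u}$ is smooth for general
$u$. The normal bundle of $F_{1,u}$ is a torsion point, and its
specialization is restricted because $f$ is smooth. The specializations
that we exclude do occur when the surfaces are allowed to become
singular, cf.~\cite{Kaw92}.

\begin{prop}\label{prop:smoothF}
  The curve $F_{1,u}$ is smooth for every $u \in U$.
\end{prop}
\begin{proof}
  The morphism $F_1 \to U$ is a flat family of semistable curves of
  genus one. So $\Pic^0_{F_1/U}$ is a semi-abelian scheme of relative
  dimension one. Its $j$-invariant is a morphism $U \to \bP^1$ that
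  takes the value $\infty$ exactly where $F_{1,u}$ is singular. The
  line bundle $\sO_{F_1}(F_1)$ has degree zero on every component of
  every fiber. By Fact~\ref{fact:ell}(\ref{ell:mult}), it defines a
  section $\eta$ of $\Pic^0_{F_1/U}$ whose order is everywhere exactly
  $m$.

  Where $F_{1,u}$ is smooth, the pair $(\Pic^0 F_{1,u}, \eta(u))$
  defines a point $\varphi(u)$ of the modular curve $X_1(m)$. Since
  $X_1(m)$ is finite over the $j$-line and $U$ is normal, we obtain a
  morphism $\varphi: U \to X_1(m)$.

  Suppose that $\varphi(u_0)$ is a cusp, and restrict to a general disc
  through $u_0$. There, $\Pic^0_{F_1/U}$ is the identity component of
  the N\'eron model of a Tate curve $\bC^*/q^{\bZ}$. The torsion
  section $\eta$ lies in this component, and is therefore given by a
  primitive $m$-th root of unity. The cusp is determined by this root
  of unity up to inversion. With $\phi$ denoting Euler's function, it
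  follows that the image of $\varphi$ contains at most $\phi(m)/2$
  cusps.

  For $m \geq 5$, the curve $X_1(m)$ has $\frac12 \sum_{d \mid m}
  \phi(d)\phi(m/d)$ cusps, \cite[\S 3.8]{DS05}. Thus $\varphi$ omits at
  least
  $$
  N := \frac12 \sum_{d \mid m,\ d>1} \phi(d)\phi(m/d)
  $$
  points. If $m$ is prime, then $m \geq 7$ and $N=(m-1)/2 \geq 3$.
  Otherwise write $m=ab$ with $1<a\leq b$, so $b \geq 3$. The divisor
  $d=m$ contributes at least $1$ to $N$, and the divisors in $\{a,b\}$
  together contribute at least $2$. Again $N \geq 3$. By
  Lemma~\ref{lem:orbi}, the morphism $\varphi$ is constant. Its value
  is not a cusp, and the claim follows.
\end{proof}

Passing to a $\bG_m$-bundle, we may assume that $B = \bP^1 \times U$,
with a coordinate $t$ such that $p_1=0$ and $p_2=\infty$. Let $X'$ be
the normalization of the pull-back of $X$ under $t=s^{m_2}$. The
morphism $X' \to X$ is \'etale away from $F_1$. Near a point of $F_1$,
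write $t=h^{m_1}$. Since $m_1$ and $m_2$ are coprime, $X'$ is there
obtained by adjoining a function $w$ with
$$
h = w^{m_2} \quad\text{and}\quad s = w^{m_1}.
$$
By Proposition~\ref{prop:smoothF}, the function $h$ is part of a system
of fiber coordinates for $f$. So $X'$ is smooth over $U$.

The surface $X'_u$ is connected, and is a cyclic cover of $X_u$ of
degree $m_2$, branched along the smooth elliptic curve $F_{1,u}$. Its
canonical class is numerically a positive multiple of the fiber class,
and its Euler number is $12m_2$. It is thus minimal of Kodaira
dimension one, with $\chi(\sO_{X'_u})=m_2 \geq 2$.
Section~\ref{sec:chi2} and Lemma~\ref{lem:descend} show that $f$ is
isotrivial. This proves Theorem~\ref{thm:main} in
case~(\ref{main:2}). \qed

\subsection{Surfaces without reducible fibers}

Assume that all fibers of $\pi$ are irreducible. Choose a Weierstrass
equation
$$
y^2 = x^3+\alpha x+\beta, \qquad \alpha \in H^0(B, L^{\otimes 4}),
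\quad \beta \in H^0(B,L^{\otimes 6}),
$$
for the Jacobian of the generic fiber of $\pi$, where $L$ is a line
bundle on $B$ and the equation is minimal at all points of codimension
one. Every curve $B_u$ meets the open set over which $\pi$ is smooth,
so the restriction to $B_u$ is an equation for the Jacobian of
$\pi_u$. For general $u$ this restriction is minimal, and so $\deg
L|_{B_u} = \chi = 1$. The degree is then $1$ for all $u$, and all the
restrictions are minimal.

Let $Z$ be the divisor $\{x^3+\alpha x+\beta=0\}$ in the total space of
$L^{\otimes 2}$. The Jacobian of $\pi_u$ has the same fiber types as
$\pi_u$ up to multiplicities. It has no reducible fibers, so its
Weierstrass model is smooth, and hence so is $Z_u$. For the triple
cover $\gamma_u : Z_u \to B_u \simeq \bP^1$ we have
$$
(\gamma_u)_*\sO_{Z_u} \simeq \sO \oplus \sO(-2) \oplus \sO(-4).
$$
It follows that $Z \to U$ is a smooth projective family of curves of
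genus four. By Corollary~\ref{cor:curves}, we may assume that $Z =
Z_0\times U$. A curve of genus four has at most two basepoint-free
pencils of degree three. The pencil defined by $\gamma_u$ is therefore
independent of $u$, and we obtain an isomorphism $B \simeq B_0\times U$
under which all $\gamma_u$ become equal to one morphism $\gamma: Z_0
\to B_0$.

By the decomposition above, the sections of $\gamma^*\sO(2)$ with trace
zero form a vector space of dimension one. It is spanned by
$x|_{Z_u}$. The pair $(\alpha,\beta)|_{B_u}$ is thus independent of
$u$, up to the rescaling $(\alpha,\beta) \mapsto (c^2\alpha,c^3\beta)$.
In particular, $j$ is a pull-back from $B_0$, and the sets $\Smult$ and
$\Sadd$ of points with multiplicative and additive fibers do not depend
on $u$.

The degenerate fibers are irreducible, so $\#\Smult+2\#\Sadd=12$ by
Fact~\ref{fact:ell}(\ref{ell:euler}). Proposition~\ref{prop:pin} then
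shows that $p_1$ and $p_2$ are constant, and Lemma~\ref{lem:count}
shows that $f$ is isotrivial. This proves case~(\ref{main:3}) and
completes the proof of Theorem~\ref{thm:main}. \qed

\begin{rem}\label{rem:open}
  The families not covered by Theorem~\ref{thm:main} are those of
  Dolgachev surfaces in which some member has a reducible fiber, and
  in which each multiple fiber of the general member is degenerate or
  has multiplicity at most $5$. For these, the auxiliary families $X'$
  and $Z$ need not be smooth over $U$. We do not know whether
  $\pi_1(U)$ has exponential growth in this case.
\end{rem}

\end{document}
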